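# The coend formula for the relative Serre functor from the ordinary Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortolussi and Mombelli proved that the relative Serre functor of an exact indecomposable module category over a finite tensor category is a module coend. We give a short proof from the definitions, including the module structure. The module cowedges in question turn out to be ordinary natural transformations out of a representable presheaf, so the ordinary Yoneda lemma applies. The argument works over any rigid monoidal category.

## 1. Introduction

Let $\mathcal C$ be a finite tensor category and $\mathcal M$ an exact indecomposable left $\mathcal C$-module category with internal Hom $[-,-]$. Let $\mathcal M^{\mathrm{bop}}$ be $\mathcal M$ with its action twisted by $X\mapsto X^{**}$. The main theorem of Bortolussi and Mombelli [BM, Theorem 4.11, in §4.3] states that the relative Serre functor $S$ of $\mathcal M$ satisfies

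$$
S\;\cong\;\oint^{\overline U\in\mathcal M^{\mathrm{op}}}[-,U]^*\triangleright U
\qquad\text{as module functors }\mathcal M\to\mathcal M^{\mathrm{bop}}.
\tag{1}
$$

Relative Serre functors come from Schaumann [Sc] and Fuchs–Schaumann–Schweigert [FSS]. Formula (1) is the analogue of the coend formula for the Nakayama functor in [FSS].

**Previous proofs.** The proof in [BM] realizes module categories as categories of modules over algebras. It inverts two Eilenberg–Watts equivalences out of a relative Deligne product. This requires a long computation that moves an adjoint functor across a module end. A module Eilenberg–Watts calculus is also developed in [KZZZ, Appendix A.2].

I know of no other published proof of (1). The shortest argument I can assemble from known results has three ingredients:

1. Construct a Serre duality isomorphism compatible with the actions in both variables [FSS, Sh].
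2. Translate module cowedges into module natural transformations, as in [BM, §4.1].
3. Apply the enriched Yoneda lemma ([K, §1.9]; see [CH, Lemma 5.2] for module categories).

**What is new.** We replace all three ingredients by one elementary observation, Lemma 2. It says that the module coend in (1) is the ordinary colimit of the identity functor weighted by the presheaf $U\mapsto\operatorname{Hom}(\mathbf 1,[M,U]^*)$. This presheaf is represented by $SM$, so the colimit is $SM$.

The proof of (1) uses no algebras, Deligne products, enriched Yoneda lemma, or results of [BM]. The compatibility of Serre duality with the actions is obtained as a consequence. Indecomposability is not needed, and finiteness and exactness serve only to show that $S$ exists. Section 4 derives the end formula [BM, Theorem 4.5] from the same lemma.

Two ideas in the background are not new. Obtaining $S$ from the exactness of the internal Hom is due to [FSS]. Testing module structures on Hom sets is familiar from enriched category theory [K] and is used systematically in [Sh, §2].

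## 2. Definitions and statement

From now on $\mathcal C$ is any rigid monoidal category, and $\mathcal M$ is a left $\mathcal C$-module category with internal Homs.

We write both $\otimes$ and $\triangleright$ as juxtaposition and write composition as $\circ$. The name of an object also denotes its identity morphism. As usual, we suppress associativity and unit constraints and the canonical isomorphisms $(YX)^*\cong X^*Y^*$ and $({}^*X)^*\cong X\cong{}^*(X^*)$. The evaluation $\mathrm{ev}_X:X^*X\to\mathbf 1$ then satisfies

$$
\mathrm{ev}_{YX}=\mathrm{ev}_X\circ(X^*\,\mathrm{ev}_Y\,X).
\tag{2}
$$

The coevaluation for the other dual is $c_X:\mathbf 1\to{}^*X\,X$. It satisfies $c_X^*=\mathrm{ev}_X$.

### Internal Homs

Let $e_{M,U}:[M,U]M\to U$ be the counit. The *transpose* $f\mapsto f^\flat=e_{M,U}\circ(fM)$ is a bijection $\operatorname{Hom}(Z,[M,U])\to\operatorname{Hom}(ZM,U)$. The bijections

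$$
\operatorname{Hom}(Z,X[M,U]Y^*)\cong\operatorname{Hom}(X^*ZY,[M,U])
\cong\operatorname{Hom}(X^*ZYM,U)\cong\operatorname{Hom}(ZYM,XU)
$$

give the usual natural identification

$$
[YM,XU]=X[M,U]Y^*,\qquad
e_{YM,XU}=X\bigl(e_{M,U}\circ([M,U]\,\mathrm{ev}_Y\,M)\bigr).
\tag{3}
$$

The formula for the counit is obtained by following the identity through these bijections. Together with (2), it shows that the identification respects tensor products in $X$ and $Y$. Dualizing gives

$$
[YM,XU]^*=Y^{**}[M,U]^*X^*.
\tag{4}
$$

### Module coends

Let $F:\mathcal M\to\mathcal N$ be a module functor. Let $D:\mathcal M^{\mathrm{op}}\to\mathcal C$ be a functor with isomorphisms $D(XU)\cong D(U)X^*$ that are natural in $X,U$ and respect tensor products and the unit. We suppress these isomorphisms, and also the isomorphisms $F(XU)\cong XF(U)$. For (1), the only case needed is

$$
D=[M,-]^*,\qquad F=\mathrm{Id}.
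$$

A *module cowedge* with vertex $N$ is a family $\mu_U:D(U)F(U)\to N$ such that

$$
\mu_U\circ\bigl(D(f)F(U)\bigr)=\mu_V\circ\bigl(D(V)F(f)\bigr)
\qquad(f:U\to V),
\tag{D}
$$

$$
\mu_{XU}=\mu_U\circ\bigl(D(U)\,\mathrm{ev}_X\,F(U)\bigr)
\qquad(X\in\mathcal C,\ U\in\mathcal M).
\tag{B}
$$

The *module coend* is the vertex of a universal module cowedge.

For $D=[M,-]^*$ and $F=\mathrm{Id}$ this is exactly the coend in (1). Indeed, (D) is dinaturality. The right action on $\mathcal M^{\mathrm{op}}$ in [BM] is $\overline U\triangleleft X=\overline{X^*U}$, and the pre-balancing $[M,V]^*X^*U\to[M,XV]^*U$ is the identification (4). The morphism $\overline U\triangleleft c_X$ in the coend condition of [BM, Definition 3.2] is $c_X^*U=\mathrm{ev}_XU$ when read in $\mathcal M$. So that condition is (B).

Suppose the coend $\lambda_{M,U}:[M,U]^*U\to KM$ exists for every $M$. Then $K$ is a functor in the unique way that makes $\lambda$ natural in $M$. Its module structure is the one induced by (4), namely the unique $k_{Y,M}:K(YM)\to Y^{**}KM$ with

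$$
k_{Y,M}\circ\lambda_{YM,U}=Y^{**}\lambda_{M,U}.
\tag{5}
$$

The right side is again a universal module cowedge, because $Y^{**}\triangleright-$ is a left adjoint. Hence $k_{Y,M}$ exists and is invertible. Naturality and the module functor axioms hold after composing with $\lambda$, and therefore hold. This defines the right side of (1) as a module functor.

The same uniqueness argument shows that a cowedge of module transformations factors through $\lambda$ by a module transformation. Thus $K$ is also the coend in the category of module functors.

### Relative Serre functors

A *relative Serre functor* is a functor $S:\mathcal M\to\mathcal M$ with a natural isomorphism

$$
\phi_{M,U}:[M,U]^*\to[U,SM].
$$

We call $(S,\phi,s)$ *structured* if $s_{Y,M}:S(YM)\to Y^{**}SM$ makes $S$ a module functor $\mathcal M\to\mathcal M^{\mathrm{bop}}$ and $\phi$ is an isomorphism of bimodule functors. The latter means that

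$$
\phi_{M,XU}=\phi_{M,U}X^*,
\tag{S1}
$$

$$
[U,s_{Y,M}]\circ\phi_{YM,U}=Y^{**}\phi_{M,U}.
\tag{S2}
$$

This is the sense in which the left side of (1) is a module functor [BM, §2.3].

**Theorem 1.** *Let $\mathcal C$ be a rigid monoidal category and $\mathcal M$ a left module category with internal Homs.*

**(a)** *If $(S,\phi)$ is a relative Serre functor, then the module coend $\oint^{\overline U}[M,U]^*\triangleright U$ exists and is isomorphic to $SM$, naturally in $M$.*

**(b)** *If $(S,\phi,s)$ is structured, this is an isomorphism of module functors $\mathcal M\to\mathcal M^{\mathrm{bop}}$.*

**(c)** *Every relative Serre functor $S$ underlies a structured one $(S,\phi',s)$. One exists whenever $\mathcal M$ is a finite exact module category over a finite tensor category.*

The theorem contains (1). Part (c) is known in the finite setting [FSS, Sh]. We reprove it so that nothing about relative Serre functors is assumed.

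## 3. The proof

**Lemma 2.** *Let $D$ and $F$ be as above, and put $P(U)=\operatorname{Hom}_{\mathcal C}(\mathbf 1,D(U))$. The rule*

$$
\tau_U(p)=\mu_U\circ(p\,F(U))
$$

*is a bijection, natural in $N$, from module cowedges $\mu$ with vertex $N$ to ordinary natural transformations $\tau:P\to\operatorname{Hom}_{\mathcal N}(F(-),N)$.*

*Proof.* By the Yoneda lemma in $\mathcal C$, a morphism $\mu_U:D(U)F(U)\to N$ is the same thing as a family of maps

$$
\operatorname{Hom}(X,D(U))\to\operatorname{Hom}(XF(U),N),\qquad
x\mapsto\mu_U\circ(x\,F(U)),
\tag{6}
$$

natural in $X$. These maps are natural in $U$ exactly when (D) holds.

Duality gives a bijection, natural in $X$ and $U$,

$$
P(XU)=\operatorname{Hom}(\mathbf 1,D(U)X^*)\;\cong\;\operatorname{Hom}(X,D(U)),
\qquad p\mapsto(D(U)\,\mathrm{ev}_X)\circ(pX).
\tag{7}
$$

So families $\mu$ satisfying (D) correspond bijectively to families of maps

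$$
t_{X,U}:P(XU)\to\operatorname{Hom}(F(XU),N)
$$

natural in $X$ and $U$. The correspondence is

$$
t_{X,U}(p)=\mu_U\circ\bigl(D(U)\,\mathrm{ev}_X\,F(U)\bigr)\circ\bigl(p\,F(XU)\bigr).
$$

Both sides of (B) are morphisms $D(XU)F(XU)\to N$. Each therefore corresponds to a family of maps $P(YXU)\to\operatorname{Hom}(F(YXU),N)$ indexed by $Y$. The left side gives $t_{Y,XU}$. The right side gives

$$
p\mapsto\mu_U\circ\bigl(D(U)\,\mathrm{ev}_X\,F(U)\bigr)
\circ\bigl(D(U)X^*\,\mathrm{ev}_Y\,XF(U)\bigr)\circ\bigl(p\,F(YXU)\bigr),
$$

which is $t_{YX,U}$ by (2). Hence (B) is equivalent to

$$
t_{Y,XU}=t_{YX,U}\qquad\text{for all }X,Y,U.
\tag{8}
$$

If (8) holds, then $\tau_U:=t_{\mathbf 1,U}$ is natural and determines $t$, since taking $Y=\mathbf 1$ gives $t_{X,U}=\tau_{XU}$. Conversely, for any natural $\tau$, the family $t_{X,U}:=\tau_{XU}$ is natural in $X$ and $U$ and satisfies (8). The resulting bijection commutes with composition by morphisms $N\to N'$. ∎

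*Proof of Theorem 1.* **(a)** Take $D=[M,-]^*$ and $F=\mathrm{Id}$. The isomorphism $\phi$ gives natural bijections

$$
\sigma_{M,U}:\operatorname{Hom}(\mathbf 1,[M,U]^*)\to\operatorname{Hom}(U,SM),
\qquad p\mapsto(\phi_{M,U}\circ p)^\flat=\phi_{M,U}^\flat\circ(pU).
\tag{9}
$$

By Lemma 2 and the Yoneda lemma in $\mathcal M$,

$$
\{\text{module cowedges with vertex }N\}
\cong\operatorname{Nat}\bigl(\operatorname{Hom}(-,SM),\operatorname{Hom}(-,N)\bigr)
\cong\operatorname{Hom}(SM,N),
$$

naturally in $M$ and $N$. Thus we may take $K=S$ as a functor. The universal cowedge $\lambda_{M,-}$ is the one that corresponds to $\sigma_{M,-}$ under Lemma 2.

**(b)** Naturality of $\phi_{M,U}$ in $U$ is equivalent to (D) for $\phi^\flat_{M,-}$. By the counit formula in (3), the transposes of (S1) and (S2) are

$$
\phi^\flat_{M,XU}=\phi^\flat_{M,U}\circ([M,U]^*\,\mathrm{ev}_X\,U),
\qquad
s_{Y,M}\circ\phi^\flat_{YM,U}=Y^{**}\phi^\flat_{M,U}.
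\tag{10}
$$

The first equation is (B), so $\phi^\flat_{M,-}$ is a module cowedge. By (9) it corresponds to $\sigma_{M,-}$, and hence $\phi^\flat=\lambda$. Comparing the second equation with (5) gives $s=k$.

**(c)** The proof of (a) used only the natural bijections $\sigma$. Given any such bijections, construct $\lambda$ as in (a). Put $s=k$, and define $\phi'_{M,U}:[M,U]^*\to[U,SM]$ by $(\phi')^\flat=\lambda$.

Then $\phi'$ is natural. It satisfies (10) by (B) and (5), so it satisfies (S1) and (S2). After transposition, $\operatorname{Hom}(X,\phi'_{M,U})$ is the map (6) for $\lambda_{M,-}$. Under (7) this map is $t_{X,U}=\sigma_{M,XU}$, which is bijective for every $X$. Hence $\phi'$ is invertible, and $(S,\phi',s)$ is structured.

It remains to produce $S$ and $\sigma$ in the finite exact case. If $Q\in\mathcal C$ is projective, then $QM$ is projective by the definition of exactness. So $\operatorname{Hom}(Q,[M,-])\cong\operatorname{Hom}(QM,-)$ is exact. Taking $Q$ to be a projective generator shows that $[M,-]$ is exact.

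Therefore $U\mapsto\operatorname{Hom}(\mathbf 1,[M,U]^*)$ is a left exact linear functor $\mathcal M^{\mathrm{op}}\to\mathrm{vect}$. Every such functor on a finite abelian category is representable [DSS, §1]; this is the same fact that provides internal Homs. Let $SM$ be a representing object, with representing bijection $\sigma_{M,-}$. By the Yoneda lemma, $S$ is a functor in a unique way that makes $\sigma$ natural in $M$. ∎

## 4. The end formula

This section is not needed for (1). It shows that Lemma 2 also gives the end formula on which the original proof rests.

**Corollary 3.** *For every module functor $F:\mathcal M\to\mathcal N$ there is an isomorphism, natural in $F$,*

$$
F\cong\oint_{U\in\mathcal M}{}^*[-,U]\triangleright F(U),
$$

*where the module end is taken in the category of module functors.*

*Proof.* Fix $V\in\mathcal M$ and put $D={}^*[V,-]$. Then $D(XU)=D(U)\,{}^*X$ by (3). With the resulting pre-balancing, a module wedge in the sense of [BM, Definition 3.1] is a dinatural family $\pi_U:N\to D(U)F(U)$ such that

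$$
\pi_{XU}=\bigl(D(U)\,c_X\,F(U)\bigr)\circ\pi_U.
$$

This is (B) with all arrows in $\mathcal C$, $\mathcal M$ and $\mathcal N$ reversed. Also, $\operatorname{Hom}(D(U),\mathbf 1)\cong\operatorname{Hom}(V,U)$. The proof of Lemma 2 did not use internal Homs, so the lemma applies to the opposite categories. It identifies module wedges with vertex $N$ with

$$
\operatorname{Nat}\bigl(\operatorname{Hom}(V,-),\operatorname{Hom}(N,F(-))\bigr)
\cong\operatorname{Hom}(N,F(V)).
$$

Let $\pi_{V,U}:F(V)\to{}^*[V,U]F(U)$ correspond by duality to $F(e_{V,U}):[V,U]F(V)\to F(U)$. It is natural in $V$ and $F$, and dinatural in $U$. By (3),

$$
F(e_{V,XU})=X\,F(e_{V,U}),\qquad
F(e_{YV,U})=F(e_{V,U})\circ\bigl([V,U]\,\mathrm{ev}_Y\,F(V)\bigr).
$$

Under duality, the first equation says that $\pi_{V,-}$ is a module wedge. Its associated natural transformation is $f\mapsto F(f)$, so it is universal. The second equation says that $\pi_{YV,U}=Y\pi_{V,U}$, so the induced module structure on the end is that of $F$. As in Section 2, this pointwise end is also the end in the category of module functors. ∎

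For exact module categories over a finite tensor category, it was known before [BM] that

$$
\widetilde L:\mathcal M^{\mathrm{op}}\boxtimes_{\mathcal C}\mathcal N
\to\operatorname{Fun}_{\mathcal C}(\mathcal M,\mathcal N),
\qquad
\overline U\boxtimes_{\mathcal C}N\mapsto{}^*[-,U]\triangleright N,
$$

is an equivalence [G, Theorem 3.20], [DSS]. In [BM], the functor ${}^*[-,U]$ is written $\underline{\operatorname{Hom}}_{\mathcal M^{\mathrm{op}}}(U,-)^*$; both are the left adjoint of $X\mapsto XU$.

Transporting Corollary 3 along this equivalence shows that $\Upsilon(F)=\oint_U\overline U\boxtimes_{\mathcal C}F(U)$ exists, and that $\widetilde L\Upsilon(F)\cong F$ naturally in $F$. Thus $\Upsilon$ is a quasi-inverse of $\widetilde L$, which is [BM, Theorem 4.5].
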